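\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathcal P}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stretching a pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruddat and Zharkov that the complex and the ober-tropical pair of pants are ambient isotopic. The M\"obius transformations of the circle sweep out a family of disjoint discs in the compactified $(\C^*)^n$. The complex pair of pants meets every disc once and, after a piecewise linear change of the angular coordinates, so does the ober-tropical one. The isotopy slides the first point to the second.
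\end{abstract}
\maketitle

\section{Introduction}

The pair-of-pants $P^\circ\subset(\C^*)^n$, with homogeneous equation $z_0+\dots+z_n=0$, is the space of closed plane polygons with $n+1$ edges up to rotation and scaling. The lengths of the edges trace out its \emph{amoeba} and their directions trace out its \emph{coamoeba}. These retract to the tropical hyperplane $S$ and to a permutahedral complex $\Sigma$, respectively. Ruddat and Zharkov \cite{RZ} singled out a subcomplex $\pp\subset S\times\Sigma$, the \emph{ober-tropical} pair-of-pants, and proved that it is ambient isotopic to the closure $P$ of $P^\circ$ in the compactification $\Delta\times\T^n$ of $(\C^*)^n$. We give an elementary proof of their result, stated below as Theorem~\ref{thm:main}, by writing down the isotopy.

The argument in \cite{RZ} starts from the cell decomposition of $P$ with which Kerr and Zharkov \cite{KZ} showed that $P$ is homeomorphic to the phase tropical pair-of-pants (see also \cite{KiN}). Every cell of $P$ and of $\pp$ is then shown to be an unknotted ball of codimension~2. This takes a computation of the homotopy types of the complements, the unknotting theorems of Papakyriakopoulos, Levine and Rourke, and separate constructions in dimensions 4 and~5. Zharkov \cite{Zh} treated the phase tropical pair-of-pants along the same lines. An explicit isotopy was known for the phase tropical line \cite{Ca}, and finding one for $\pp$ was mentioned as a problem in \cite{RZ}.

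Our proof needs neither the cells of $P$ nor any unknotting. We let a M\"obius transformation of the circle move the directions of the edges, and we divide each length by the factor by which the circle is stretched at its direction. Up to rotation, an orbit contains exactly one closed polygon, unless all edges of positive length point the same way. Now consider on such an orbit the function
$$E=(\text{length of the longest edge})\cdot(\text{width of the widest gap between directions}).$$
Where the circle is stretched, gaps grow and edges shrink at the same rate. It follows in a few lines (Lemma~\ref{lemma:key}) that $E$ has a single minimum up to rotation, and that this minimum is the only place where the widest gaps separate the longest edges. But this is the condition which defines $\pp$, once the centers of the faces of $\Sigma$ are moved to symmetric positions. So we have two sections of one disc bundle, and we push one to the other. Dropping the second factor of $E$ gives the phase tropical isotopy as well (Remark~\ref{rem:phase}). Since $P$ is not a polyhedron, the PL form of the theorem refers to a triangulation. We deduce it in \S\ref{sec:PL} from the general uniqueness theorem for subanalytic triangulations, which is used nowhere else.

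Several ingredients are borrowed. Kapovich and Millson \cite{KM} close up polygons with fixed edge lengths by M\"obius transformations, using the conformal barycenter of Douady and Earle \cite{DE}. Our action, which changes the lengths, is the Lorentz action on the null vectors $(|z_j|,z_j)$, and Proposition~\ref{prop:bundle} is the boost to the center of mass frame, as used in \cite{KSE}. Selecting a point in an orbit by minimizing a norm goes back to Kempf and Ness \cite{KN}, and minimax problems over the M\"obius group appear in \cite{BE}. The duality behind Lemma~\ref{lemma:straight} was observed in \cite{RZ}. We are not aware of an earlier appearance of the function $E$, or of the fact that the tropical pairs-of-pants are cross-sections of this action.

\section{M\"obius geometry of the complex pair of pants}

\subsection{Notations}
We mostly follow \cite{RZ}. Let $n\ge1$ and $\hat n:=\{0,\dots,n\}$. We write $S^1\subset\C$ for the unit circle and $D$ for the open unit disc. Put
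$$\Delta:=\Big\{x\in\R^{n+1}_{\ge0}:\sum x_j=1\Big\},\qquad \T^n:=(S^1)^{n+1}/S^1,\qquad X:=\Delta\times\T^n.$$
The homogeneous coordinates on $\T^n$ are $u_j=e^{\sqrt{-1}\,\theta_j}$. Setting $z_j=x_ju_j$ identifies the interior of $X$ with $(\C^*)^{n+1}/\C^*$. The {\bf complex pair-of-pants} $P$ is the closure in $X$ of $P^\circ=\{\sum z_j=0\}$.

A {\bf configuration} is a pair $y=(x,u)$ with $x\in\R^{n+1}_{\ge0}\setminus\{0\}$ and $u\in(S^1)^{n+1}$. We think of it as $n+1$ {\bf edges} with lengths $x_j$ and directions $u_j$. Its class modulo scaling and rotation is a point $[y]\in X$. The {\bf gaps} of $y$ are the open arcs which make up $S^1\setminus\{u_0,\dots,u_n\}$, and the {\bf width} of a gap is its arc length.

Grouping equal directions and reading them counterclockwise gives a {\bf cyclic partition} $\sigma=\langle I_1,\dots,I_k\rangle$ of $\hat n$ into $|\sigma|:=k$ parts. Let $\T^n_\sigma\subset\T^n$ be the locus where this partition is $\sigma$. The widths of the gaps identify $\T^n_\sigma$ with the interior of the simplex
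$$\Delta_\sigma:=\Big\{\alpha\in\R^k_{\ge0}:\sum\alpha_l=2\pi\Big\}.$$
For cyclic or for linearly ordered partitions, $\tau\preceq\sigma$ means that $\tau$ arises from $\sigma$ by merging consecutive parts. If $\tau\preceq\sigma$ and $|\tau|\ge2$, then $\Delta_\tau$ is the face of $\Delta_\sigma$ on which the gaps inside the parts of $\tau$ have closed. We say that $\tau$ {\bf divides} a set $I\subseteq\hat n$ if $I$ is not contained in one part of $\tau$.

Let $\Delta_J$ be the open face of $\Delta$ where $x_j>0$ exactly for $j\in J$. The {\bf strata} of $X$ are the sets $\Delta_J\times\T^n_\sigma$.

\subsection{A disc bundle over the complex pair of pants}
Let $G$ be the group of M\"obius transformations which preserve $D$. Its elements are the maps $\lambda g_a$ with $\lambda\in S^1$, $a\in D$ and
$$g_a(\zeta):=\frac{\zeta-a}{1-\bar a\zeta}.$$
We have $g_a^{-1}=g_{-a}$ and $g_{\lambda a}(\lambda\zeta)=\lambda g_a(\zeta)$. The element $g=\lambda g_a$ stretches the circle by the factor
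\begin{equation}\label{eq:stretch}
|g'(\zeta)|=\frac{1-|a|^2}{|\zeta-a|^2},\qquad\zeta\in S^1.
\end{equation}
Unless $g$ is a rotation, \emph{this is a strictly decreasing function of the distance from $\zeta$ to $a/|a|$.} By the chain rule, the formula
$$g(x,u):=\left(\frac{x_j}{|g'(u_j)|},\ g(u_j)\right)_{j\in\hat n}$$
defines an action of $G$ on configurations. It commutes with scaling. It changes neither the set of edges of length zero nor the cyclic partition, so $[gy]$ and $[y]$ lie in the same stratum.

For a configuration with $\sum x_j=1$ put $m:=\sum x_ju_j$. Let $\tilde P$ be the compact set of such configurations with $m=0$, and let $U\subset X$ be the open set $|m|<1$. The circle acts on $\tilde P\times D$ by rotating both factors.

\begin{proposition}\label{prop:bundle}
The map $(p,a)\mapsto[g_ap]$ induces a homeomorphism
$$(\tilde P\times D)/S^1\longrightarrow U.$$
Each disc $\{p\}\times D$ is mapped into a single stratum, and the zero section is mapped onto~$P$.
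\end{proposition}

\begin{proof}
We have just seen that each disc stays in one stratum. The inequality $|m|<1$ says that the edges of positive length do not all have the same direction. Hence $U$ is a union of strata, and the map takes values in $U$.

Let $y=(x,u)$ with $\sum x_j=1$, and write $g_ay=(x',u')$. On the unit circle we have $|\zeta-a|^2g_a(\zeta)=\zeta-2a+a^2\bar\zeta$, so \eqref{eq:stretch} gives
\begin{equation}\label{eq:sums}
\sum x'_j=\frac{1-2\re(\bar am)+|a|^2}{1-|a|^2},\qquad\quad
\sum x'_ju'_j=\frac{m-2a+\bar ma^2}{1-|a|^2}.
\end{equation}
For $|m|<1$ the second sum vanishes at exactly one point $a\in D$, namely at
$$a_0=\frac{m}{1+\sqrt{1-|m|^2}}.$$
Thus $y$ is a rescaling of $g_ap$ for exactly one pair $(p,a)\in\tilde P\times D$: we must take $a=-a_0$, and $p$ is $g_{a_0}y$ rescaled to total length~1. This pair depends continuously and $S^1$-equivariantly on $y$, which gives the inverse map.

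The zero section goes to the closed set $\{m=0\}$, which contains $P^\circ$. The bundle projection $U\to\{m=0\}$ is continuous and onto, and it takes the dense subset where all $x_j>0$ into $P^\circ$. So $P^\circ$ is dense in $\{m=0\}$.
\end{proof}

\subsection{The two skeleta}
The skeleton $S$ of the amoeba is the union of the cells
$$S_{IJ}:=\{x\in\overline\Delta_J: x_i=\max\nolimits_jx_j\text{ for all }i\in I\},\qquad I\subseteq J\subseteq\hat n,\quad|I|\ge2.$$

The {\bf permutahedron} $\Perm$ lies in the universal cover $\R^{n+1}/\R$ of $\T^n$. Its vertices are obtained by permuting the coordinates of $\frac{\pi}{n+1}[1,3,\dots,2n+1]$. It has one face $F_{\bar\tau}$ for each ordered partition $\bar\tau=(I_1,\dots,I_k)$ of $\hat n$. This face is spanned by the vertices whose $|I_1|$ smallest coordinates occupy the positions $I_1$, whose next $|I_2|$ coordinates occupy $I_2$, and so on. The faces of $F_{\bar\tau}$ are the $F_{\bar\sigma}$ with $\bar\tau\preceq\bar\sigma$, see \cite[Example~0.10]{Zi}. Moving $I_1$ to the end of $\bar\tau$ translates $F_{\bar\tau}$ by $2\pi$ in the coordinates from $I_1$. So the image $\Sigma_\tau\subset\T^n$ of $F_{\bar\tau}$ depends only on the underlying cyclic partition $\tau$. The skeleton $\Sigma$ of the coamoeba is the union of the $\Sigma_\tau$ with $|\tau|\ge2$.

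We would like $\Sigma$ to be defined by the widest gaps in the way $S$ is defined by the longest edges. For $u\in\T^n$ remove all the widest gaps from the circle, and let $\tau(u)$ be the cyclic partition of $\hat n$ given by the remaining components. Put
$$\Sigma'_\tau:=\{u\in\T^n:\tau\preceq\tau(u)\},\qquad|\tau|\ge2.$$

\begin{lemma}\label{lemma:straight}
There is an isotopy $\psi_t$ of $\T^n$ through PL homeomorphisms such that $\psi_0=\id$ and $\psi_1(\Sigma'_\tau)=\Sigma_\tau$ whenever $|\tau|\ge2$. It preserves each $\T^n_\sigma$ and fixes the points of $\{0,\pi\}^n$.
\end{lemma}

\begin{proof}
The hyperplanes $\theta_i-\theta_j\in2\pi\Z$ triangulate $\R^{n+1}/\R$ by copies of the simplices $\Delta_\sigma$. Any choice of centers $c_\sigma\in\T^n_\sigma$, one for each $\sigma$, defines a periodic derived subdivision of this triangulation. For $|\tau|\ge2$, the dual cell of $\tau$ is the union in $\T^n$ of the simplices
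$$\Conv(c_{\sigma_0},\dots,c_{\sigma_r})\subset\Delta_{\sigma_r},\qquad\tau\preceq\sigma_0\prec\dots\prec\sigma_r.$$
We show that $\Sigma'_\tau$ and $\Sigma_\tau$ are the dual cells for two choices of centers.

First take the barycenters $b_\sigma$, where all gaps are equally wide. In the barycentric subdivision of a simplex, the dual cell of a face is the set where all barycentric coordinates belonging to that face are maximal. So we obtain $\Sigma'_\tau$.

Next, for $\bar\sigma=(I_1,\dots,I_k)$ let $v_{\bar\sigma}$ be the average of the vertices of $F_{\bar\sigma}$. Its coordinates in the positions $I_l$ are all equal to
$$\frac{\pi}{n+1}\big(2|I_1|+\dots+2|I_{l-1}|+|I_l|\big).$$
These numbers lie in $(0,2\pi)$ and increase strictly with $l$. Therefore $v_{\bar\sigma}$ is interior to the simplex
$$\Delta_{\bar\sigma}:=\{\theta:\theta_j=\vartheta_l\text{ for }j\in I_l,\quad\vartheta_1\le\dots\le\vartheta_k\le\vartheta_1+2\pi\},$$
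which is a copy of $\Delta_\sigma$. Its image $v_\sigma\in\T^n_\sigma$ depends only on $\sigma$. The barycentric subdivision of $F_{\bar\tau}$ consists of the simplices
$$\Conv(v_{\bar\sigma_0},\dots,v_{\bar\sigma_r})\subset\Delta_{\bar\sigma_r},\qquad\bar\tau\preceq\bar\sigma_0\prec\dots\prec\bar\sigma_r.$$
As $|\tau|\ge2$, cutting the circle in front of the first part of $\bar\tau$ identifies the poset of refinements of $\tau$ with that of $\bar\tau$. Hence $\Sigma_\tau$ is the dual cell for the centers $v_\sigma$.

Let $\psi_t$ be the simplicial isomorphism of derived subdivisions which sends each $b_\sigma$ to $(1-t)b_\sigma+tv_\sigma$. The points of $\{0,\pi\}^n$ are the $b_\sigma$ with $|\sigma|\le2$, and for these $v_\sigma=b_\sigma$.
\end{proof}

\section{The ober-tropical cross-section and the isotopy}

\subsection{The ober-tropical pair-of-pants and its symmetric model}
The {\bf ober-tropical pair-of-pants} of \cite{RZ} and its {\bf symmetric model} are the compact polyhedra
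$$\pp:=\bigcup_{\tau\text{ divides }I}S_{IJ}\times\Sigma_\tau\qquad\text{and}\qquad\pp':=\bigcup_{\tau\text{ divides }I}S_{IJ}\times\Sigma'_\tau.$$
By Lemma~\ref{lemma:straight} the map $\id\times\psi_1$ takes $\pp'$ to $\pp$. A point $(x,u)$ belongs to $\pp'$ if and only if $\tau(u)$ divides the set of longest edges. In other words, $[y]\in\pp'$ if and only if
\begin{equation}\label{eq:separate}
\parbox{0.8\textwidth}{\emph{$y$ has two longest edges with different directions such that each of the two arcs between these directions contains a widest gap.}}
\end{equation}

The {\bf real locus} of $X$ is $\Delta\times\{0,\pi\}^n$, the union of the simplices $\Delta\times\{v_\sigma\}$ with $|\sigma|\le2$. For $\sigma=\langle I_-,I_+\rangle$, the fiber of $P$ over $v_\sigma$ and the common fiber of $\pp'$ and $\pp$ over $v_\sigma$ are
$$R_\sigma=\Big\{x\in\Delta:\sum_{j\in I_-}x_j=\sum_{j\in I_+}x_j\Big\},\qquad
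\mathcal R_\sigma=\Big\{x\in\Delta:\max_{j\in I_-}x_j=\max_{j\in I_+}x_j\Big\}.$$
Viro's patchworking \cite{Viro}, in the case of a hyperplane, takes $R_\sigma$ to $\mathcal R_\sigma$ by an isotopy of $\Delta$ which preserves the faces.

\begin{theorem}[Ruddat--Zharkov]\label{thm:main}
There is an ambient isotopy $H_t$ of $\Delta\times\T^n$ with $H_0=\id$ and $H_1(P)=\pp$ which preserves every stratum $\Delta_J\times\T^n_\sigma$. It also preserves each component of the real locus, where it gives the patchworking isotopy from $R_\sigma$ to~$\mathcal R_\sigma$.
\end{theorem}

The main step is to show that $\pp'$ is a section of the disc bundle in Proposition~\ref{prop:bundle}.

\subsection{The longest edge and the widest gap}
For a configuration $y$ let $M(y)$ be the largest length of an edge, let $W(y)$ be the largest width of a gap, and put
$$E(y):=M(y)\,W(y).$$
Lengths are not normalized here. Note that the gaps of $gy$ are the images of the gaps of $y$, and that the image of a gap $\gamma$ has width $\int_\gamma|g'|$.

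\begin{lemma}\label{lemma:key}
Let $y$ be a configuration.
\begin{enumerate}
\item If $[y]\in\pp'$, then $E(gy)>E(y)$ for every $g\in G$ which is not a rotation.
\item If $[y]\notin\pp'$, then $E(gy)<E(y)$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M(y)$ and $W=W(y)$.

(1) Let $i,j$ be two edges as in \eqref{eq:separate}, labeled so that $c:=|g'(u_i)|\le|g'(u_j)|$. By \eqref{eq:stretch} the subset of the circle where $|g'|\ge c$ is connected. It therefore contains one of the two arcs between $u_i$ and $u_j$, and with it a widest gap. Since $|g'|=c$ at no more than two points, the image of this gap is wider than $cW$. The edge $i$ acquires the length $M/c$. Hence $E(gy)>MW$.

(2) The directions of all longest edges lie in one component $C$ of the complement of the widest gaps. This component is a closed arc or a point. Let $\zeta$ be its midpoint and let $g=g_{\epsilon\zeta}$ with $0<\epsilon<1$. By \eqref{eq:stretch} the function $|g'|$ takes the same value $c$ at both ends of $C$, is at least $c$ on $C$, and is less than $c$ outside $C$. So each longest edge acquires a length at most $M/c$, and each widest gap acquires a width less than $cW$. As $\epsilon\to0$, we have $c\to1$ and $|g'|\to1$ uniformly. Thus for small $\epsilon$ the shorter edges and the narrower gaps obey the same bounds, and $E(gy)<MW$.
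\end{proof}

Fix $\rho\in(0,1)$ with $\frac{1+\rho^2}{1-\rho^2}>(n+1)^2$.

\begin{proposition}\label{prop:section}
For each $p\in\tilde P$ there is exactly one point $s(p)\in D$ with $[g_{s(p)}p]\in\pp'$. The function $s$ is continuous, $|s|<\rho$, and $s(\lambda p)=\lambda s(p)$ for $\lambda\in S^1$.
\end{proposition}

\begin{proof}
A maximum is at least the average. So the first formula in \eqref{eq:sums}, with $m=0$, shows that for $|a|\ge\rho$
$$E(g_ap)\ \ge\ \frac1{n+1}\cdot\frac{1+|a|^2}{1-|a|^2}\cdot\frac{2\pi}{n+1}\ >\ 2\pi\ \ge\ E(p).$$
Hence the continuous function $a\mapsto E(g_ap)$ attains its minimum over $D$ at some $a$ with $|a|<\rho$. Rotations do not change $E$, so $g_ap$ minimizes $E$ on the whole $G$-orbit. By Lemma~\ref{lemma:key}\,(2) we have $[g_ap]\in\pp'$.

Suppose that also $[g_bp]\in\pp'$ with $b\ne a$. The element $g_bg_a^{-1}$ sends $0$ to $g_b(a)\ne0$, so neither it nor its inverse is a rotation. Then Lemma~\ref{lemma:key}\,(1) gives $E(g_ap)<E(g_bp)<E(g_ap)$, which is absurd.

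The equivariance of $s$ follows from uniqueness. Since $\pp'$ is closed, the graph of $s$ is closed in the compact space $\tilde P\times\{|a|\le\rho\}$, so $s$ is continuous.
\end{proof}

\subsection{Sliding along the discs and the proof of Theorem~\ref{thm:main}}
It remains to move the center of each disc to the point $s(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\in[0,1]$ define a self-map of $\tilde P\times D$ by
\begin{equation}\label{eq:isotopy}
h_t(p,a):=\big(p,\ a+t\,\max\{0,\,1-|a|/\rho\}\,s(p)\big).
\end{equation}
As a function of $a\in\C$, the second component is the identity plus a contraction, because $|s(p)|<\rho$. So it is a bijection of $\C$. It fixes all points with $|a|\ge\rho$, hence it is a bijection of $D$. The maps $h_t$ commute with rotations, so by Proposition~\ref{prop:bundle} they descend to $U$. They are the identity outside the compact subset $|a|\le\rho$ of $U$, and we extend them by the identity to $X$.

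We obtain a continuous family of bijections of the compact Hausdorff space $X$ with $h_0=\id$, that is, an ambient isotopy. It preserves the discs, hence the strata. The map $h_1$ takes the zero section to the graph of $s$. Since $\pp'\subset U$ by \eqref{eq:separate}, Propositions~\ref{prop:bundle} and~\ref{prop:section} show that $h_1(P)=\pp'$. By Lemma~\ref{lemma:straight} the isotopy
$$H_t:=(\id\times\psi_t)\circ h_t$$
preserves the strata and takes $P$ to $\pp$.

We turn to the real locus, which is fixed by $\id\times\psi_t$. Its points outside $U$ do not move. Any other real point is represented by a configuration with $u_j=\pm1$ for $j\in I_\pm$, where $\sigma=\langle I_-,I_+\rangle$. For real $a$ the transformation $g_a$ fixes these directions and multiplies the lengths in $I_\pm$ by $\big(\frac{1-a}{1+a}\big)^{\pm1}$. As $m$ and $a_0$ are real, our point lies on the real diameter of a disc $\{p\}\times D$, where $p$ has the same directions. This diameter is an open straight segment in $\Delta\times\{v_\sigma\}$ which joins the faces $\overline\Delta_{I_+}$ and $\overline\Delta_{I_-}$. Such a segment crosses $\mathcal R_\sigma$, so $s(p)$ is real and \eqref{eq:isotopy} preserves the segment. Thus $H_t$ preserves $\Delta\times\{v_\sigma\}$ and its faces, and it slides $R_\sigma$ onto $\mathcal R_\sigma$ along the segments from the positive face to the negative face.
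\end{proof}

\begin{remark}\label{rem:phase}
The phase tropical pair-of-pants \cite{KZ,Zh} is the closed subset of $U$ where the directions of the longest edges are not contained in an open half-circle. Lemma~\ref{lemma:key} holds for this set with $M$ in place of $E$. Indeed, by \eqref{eq:stretch} the transformation $g_a$ lengthens an edge of positive length if $\re(\bar au_j)<|a|^2$ and shortens it if $\re(\bar au_j)>|a|^2$. At a phase tropical point, for any $a\ne0$ some longest edge has $\re(\bar au_j)\le0$, so $M$ increases. At any other point the longest edges lie in an open half-circle with midpoint $\zeta$, and $g_{\epsilon\zeta}$ decreases $M$ for small $\epsilon>0$. Also $M(g_ap)>1\ge M(p)$ for $|a|\ge\rho$. So Proposition~\ref{prop:section} and formula \eqref{eq:isotopy} apply unchanged, and we recover the theorem of \cite{Zh}.
\end{remark}

\subsection{The PL category}\label{sec:PL}
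To regard $P$ as a PL object one has to triangulate it. By \cite{Ha} the space $X$ has a subanalytic triangulation in which $P$, $\pp$, the real locus and the closures of the strata are subcomplexes. Let $K$ be any such triangulation. The resulting PL type does not depend on $K$, by the following uniqueness theorem of Shiota and Yokoi (\cite{SY}, \cite[Chapter~III]{Sh}; for this formulation see \cite[Theorem~2.1]{Sh2}).
\begin{quote}
\emph{If a subanalytic homeomorphism between compact polyhedra $Y\to Y'$ takes subpolyhedra $Y_1,\dots,Y_r$ onto subpolyhedra $Y'_1,\dots,Y'_r$, respectively, then so does some PL homeomorphism $Y\to Y'$.}
\end{quote}
As in the last step of \cite{RZ}, the Alexander trick turns a homeomorphism into an isotopy.

\begin{corollary}
There is an ambient isotopy from $P$ to $\pp$ which is PL with respect to $K$ and preserves the strata and the real locus.
\end{corollary}

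\begin{proof}
For $n=1$ we have $P=\pp$, so let $n\ge2$. The graph of $s$ is the preimage of the polyhedron $\pp'$ under an analytic map on the compact set $\tilde P\times\{|a|\le\rho\}$. Hence $s$ is subanalytic, and so is $H_1$. Give $X$ its flat PL structure and apply the uniqueness theorem to $\id$ and to $H_1$, both viewed as maps $|K|\to X$. We get PL homeomorphisms $f_0,f_1\colon|K|\to X$ which preserve the strata and the real locus and satisfy $f_0(\pp)=\pp=f_1(P)$. It suffices to join $\id$ to $f:=f_1f_0^{-1}$ by a PL isotopy $\Phi_t$ of $X$ preserving the strata and the real locus, since $f_0^{-1}\Phi_tf_0$ then has the required properties.

A lift $\tilde f$ of $f$ to $\Delta\times(\R^{n+1}/\R)$ induces an automorphism of the triangulation of $\R^{n+1}/\R$ by copies of the $\Delta_\sigma$, and this automorphism preserves the labels $\sigma$. Choose the lift so that one $n$-simplex goes to itself. The edges of this simplex have distinct labels and $n\ge2$, so its vertices are fixed. Passing to adjacent simplices, we see that the automorphism is trivial. Thus $\tilde f$ preserves each cell $B\cong\overline\Delta_J\times\Delta_\sigma$ of the cover, and so it commutes with deck translations.

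Put $\id$ at level $0$ and $\tilde f$ at level $1$, and extend over the polytopes $B\times[0,1]$, in order of increasing dimension, by coning from their barycenters. The result is a periodic, level-preserving PL homeomorphism which preserves all cells, so it descends to a PL isotopy $\Phi_t$. The real locus times $[0,1]$ meets $B\times[0,1]$ in a subcone if $|\sigma|\le2$ and misses its interior otherwise, so it is preserved too.
\end{proof}

\end{document}
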